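# Net photon helicity from subluminal helical acceleration in duality-preserving waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Río has proposed that a waveguide with duality-invariant walls, accelerated from rest into helical motion, exhibits an imbalance between right- and left-handed photons given by a count of modes. We show that this count vanishes whenever the wall does not exceed the speed of light, and diverges otherwise. We then show that a finite imbalance does exist at subluminal speeds. It is carried by an infinite family of gapless modes that the count omits. Including them, we obtain in closed form the helicity density as ordered by the co-moving observers. Our main result concerns real photons. A mirror-symmetric dipole detector carried by the guide excites photons from the vacuum. To leading order in its polarizability, we compute the net helicity emitted into the gapless modes for any cross-section and any acceleration history. For an Ohmic detector in a circular guide, the answer is an area in the plane of linear acceleration and rotation rate. It is boost invariant, independent of the switching, and nonzero for arbitrarily slow motion. The remaining modes change it by less than any inverse power of the duration of the acceleration.

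## I. Introduction

The source-free Maxwell equations are invariant under rotations of the electric field into the magnetic field. The associated Noether charge is the optical helicity, which counts right-handed minus left-handed photons [1,2]. In curved spacetime its vacuum expectation value need not be conserved [3]. This raises the question of whether accelerated motion in flat spacetime can also draw a net helicity from the vacuum.

Del Río addressed this question with a hollow cylinder of radius $R$ on whose wall $E_z=B_z=0$ [4,5]. The cylinder starts at rest and ends with angular velocity $\Omega>0$ and axial velocity $v$. The main result of Ref. [4] is that the charge, normal-ordered by the final co-moving observers, has the vacuum expectation value

$$
2\hbar R\sum_{(k,m,n)\in\mathcal S}1,\qquad 
\mathcal S=\Big\{(k,m,n):\Big|\sqrt{k^2+j_{mn}^2/R^2}-m\Omega-kv\Big|<\Omega\Big\}. \tag{1}
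$$

Here $j_{mn}$ is the $n$th positive zero of $J_{|m|}$, and the sum includes an integral over $k$. What a local detector attached to the guide would measure was left as an open problem.

Several earlier results bear on this proposal. The wall is the *hard surface* of microwave engineering, which Kildal showed to support transverse electromagnetic waves for any cross-section [6]. These waves are absent from Eq. (1). Del Río and Kranas have since included a sector of zero transverse wave number in a guide filled with an axially accelerating dielectric, where photons are created in pairs of opposite helicity [7]. A detector rotating inside a Dirichlet cylinder is known not to respond if the cylinder lies within the light cylinder [8]. In open space, a rotating absorber radiates spontaneously [9,10]. Finally, the Schwarzian derivative governs two-dimensional vacuum fluctuations along accelerated trajectories [11], and derivative-coupling detectors that probe them are well studied [12]. In particular, Ref. [13] finds corrections of first order in the jerk that cancel between the two directions of propagation. We will see that weighting by helicity makes such terms add.

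In this work we first show that Eq. (1) is zero for $v^2+R^2\Omega^2\le1$ and infinite otherwise. We then complete the mode basis and obtain a nonzero closed form for the same observable at subluminal speeds. Our main result is the net helicity of the real photons excited by a co-moving detector at radius $r$. If its polarizability obeys $\operatorname{Im}\alpha(\varepsilon)=\eta\varepsilon$, the gapless modes receive

$$
N_R-N_L=-\frac{\eta}{6\pi^2}\,\frac{R^2(R^2+r^2)}{(R^2-r^2)^3}\int a\; d\!\left(\frac{\Omega_*}{1-r^2\Omega_*^2}\right), \tag{2}
$$

where $a=\gamma^3dv/dt$, $\Omega_*=\gamma\Omega$ and $\gamma=(1-v^2)^{-1/2}$. The integral runs over the history of the motion. Equation (2) is of leading order in $\eta$ and exact in the velocities and accelerations.

Section II quantizes the field in a complete basis, and Sec. III evaluates the co-moving mode count. Section IV introduces the detector. Section V derives Eq. (2) and its extensions to other cross-sections and other detectors, and Sec. VI discusses the results. Auxiliary proofs are in the appendices.

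We use Heaviside–Lorentz units with $c=1$ and keep $\hbar$ explicit. Dots denote derivatives with respect to proper time $\tau$.

## II. The waveguide and its complete set of modes

### A. Self-dual field and boundary conditions

Let the guide be $D\times\mathbb R$, where $D$ is a bounded plane domain with smooth boundary and complex coordinate $\zeta=x+iy$. The field $\mathbf H=\mathbf E+i\mathbf B$ obeys

$$
i\partial_t\mathbf H=\nabla\times\mathbf H,\qquad \nabla\cdot\mathbf H=0,\qquad H_z|_{\partial D}=0 . \tag{3}
$$

Duality rotations multiply $\mathbf H$ by a phase, so they preserve this system. For a disk, it is the model of Ref. [4].

We look for modes $\mathbf h(x,y)e^{i(kz-\omega t)}$ with $\int_D|\mathbf h|^2=1$. Such a mode is an eigenfunction of the curl with eigenvalue $\omega$.

### B. Gapped and gapless modes

Let $\varphi$ run over an orthonormal basis of Dirichlet eigenfunctions of $D$, with $-\Delta\varphi=\kappa^2\varphi$. Each gives two *gapped* modes,

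$$
\mathbf h=\frac{\kappa^2\varphi\,\hat{\mathbf z}+ik\nabla\varphi-\omega\,\hat{\mathbf z}\times\nabla\varphi}{\sqrt2\,\kappa|\omega|},\qquad \omega=\pm\sqrt{k^2+\kappa^2}. \tag{4}
$$

For a disk, $\kappa=j_{mn}/R$, and these are the modes of Ref. [4].

Now let $\{f_l\}_{l\ge1}$ be an orthonormal basis of the square-integrable holomorphic functions on $D$, and set $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. There are two families of *gapless* modes,

$$
\mathbf h=f_l(\zeta)\,\mathbf e_+\quad(\omega=k),\qquad\qquad 
\mathbf h=\overline{f_l(\zeta)}\,\mathbf e_-\quad(\omega=-k). \tag{5}
$$

They have $H_z=0$ everywhere. The $+$ family moves forward at the speed of light, and the $-$ family moves backward.

Proposition A.1 shows that (4) and (5) together form an orthonormal basis. The gapless modes enter our results through the Bergman kernel $K(\zeta,\zeta')=\sum_l f_l(\zeta)\overline{f_l(\zeta')}$, which is smooth in the interior of $D\times D$.

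For a disk, $f_l=\sqrt{l/\pi}\,\zeta^{l-1}/R^l$, and the modes (5) have total angular momentum $m=\pm l$. We will need the radial profile

$$
P(\rho)=\sum_{l\ge1}l\,|f_l(\rho)|^2=\frac{R^2(R^2+\rho^2)}{\pi(R^2-\rho^2)^3}. \tag{6}
$$

The gapless modes are missed in Ref. [4] because the transverse field is obtained there by dividing by $\omega^2-k^2$. Correspondingly, the functions $J_{m-1}(j_{mn}x)$ used there are not complete for $m\ge1$, since $\int_0^1x^{m}J_{m-1}(j_{mn}x)\,dx=J_m(j_{mn})/j_{mn}=0$.

### C. Quantization

Write $\sum_\mu$ for $\int dk/2\pi$ together with the sum over all branches. The quantum field is

$$
\hat{\mathbf H}=\sum_\mu\sqrt{2\hbar|\omega_\mu|}\;c_\mu\,\mathbf h_\mu\,e^{i(kz-\omega_\mu t)} . \tag{7}
$$

For $\omega_\mu>0$, $c_\mu$ annihilates a right-handed photon. For $\omega_\mu<0$, it creates a left-handed one. The normalization is fixed by the energy $\frac12\int\hat{\mathbf H}^\dagger\cdot\hat{\mathbf H}=\sum_\mu\hbar|\omega_\mu|c_\mu^\dagger c_\mu$.

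With the potential $\hat{\mathbf A}=\operatorname{curl}^{-1}\hat{\mathbf H}$, the helicity density and the charge are

$$
\hat q=\tfrac14\big(\hat{\mathbf A}^\dagger\cdot\hat{\mathbf H}+\hat{\mathbf H}^\dagger\cdot\hat{\mathbf A}\big),\qquad 
\hat Q=\int\hat q=\hbar\sum_\mu\operatorname{sgn}(\omega_\mu)\,c_\mu^\dagger c_\mu . \tag{8}
$$

Inertial normal ordering gives $\hbar(\hat N_R-\hat N_L)$. The charge of Ref. [4] differs from this by a constant factor.

The boundary condition in (3) is the same at all times in the laboratory frame, as it is in Ref. [4]. The modes above therefore remain exact solutions during the acceleration, and the wall alone leaves the field in its vacuum $|0\rangle$. The motion can matter in two ways: through the ordering adopted by moving observers, and through matter that is carried along. We treat them in turn.

## III. Helicity ordered by co-moving observers

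### A. The mode count

Take $D$ to be a disk. The late-time observers follow the Killing field $\xi=\partial_t+\Omega\partial_\phi+v\partial_z$, with $|v|<1$. At the wall their speed is $(v^2+R^2\Omega^2)^{1/2}$. A mode is an eigenfunction of $i\mathcal L_\xi$ with co-moving frequency

$$
\nu=\omega-m\Omega-kv .
$$

As in photodetection theory [14], these observers place the positive-frequency part of each field on the right. A product is then ordered as $c_\mu^\dagger c_\mu$ if $\nu_\mu>0$, and as $c_\mu c_\mu^\dagger$ if $\nu_\mu<0$. Its vacuum expectation value is nonzero only when $\nu_\mu$ and $\omega_\mu$ have opposite signs. Hence

$$
\langle0|\!:\!\hat q\!:_\xi\!|0\rangle=\frac\hbar2\sum_\mu\big(\operatorname{sgn}\omega_\mu-\operatorname{sgn}\nu_\mu\big)\,|\mathbf h_\mu|^2 . \tag{9}
$$

Integrated over $D$, this counts right-handed minus left-handed photon modes of negative co-moving energy.

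Equation (1) is this count restricted to the gapped modes, with one modification. Reference [4] refers the polarization of the potential to a non-rotating basis, which displaces the frequencies of the two helicities by $\pm\Omega$. At subluminal speeds, the conclusion of the next subsection holds with or without this displacement.

### B. The gapped modes

Suppose $v^2+R^2\Omega^2\le1$ and $\Omega\neq0$, so that $\gamma R|\Omega|\le1$. Minimizing over $k$ and using $j_{mn}>|m|+1$ (Lemma A.1), we find

$$
|\omega|-|kv|\;\ge\;\frac{j_{mn}}{\gamma R}\;>\;(|m|+1)|\Omega| . \tag{10}
$$

Thus $\nu$ has the sign of $\omega$, and $|\nu|>|\Omega|$. The gapped modes do not contribute to (9), and the set $\mathcal S$ is empty. This is the mechanism of Ref. [8]. The nonempty example in Ref. [4], $v=0.99$ and $R\Omega=0.9$, has $v^2+R^2\Omega^2\simeq1.79$.

Suppose instead that $X=\gamma R\Omega>1$. For $\gamma b>\kappa$, solving a quadratic shows that the interval $\{k:\sqrt{k^2+\kappa^2}-kv<b\}$ has length $2\gamma\sqrt{\gamma^2b^2-\kappa^2}$. Take $n=1$ and $b=(m\pm1)\Omega$. Since $j_{m1}/m\to1$ [15], the slice of $\mathcal S$ at large $m$ has length

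$$
\frac{2\gamma}{R}\Big[\sqrt{X^2(m+1)^2-j_{m1}^2}-\sqrt{X^2(m-1)^2-j_{m1}^2}\Big]\longrightarrow\frac{4\gamma X^2}{R\sqrt{X^2-1}}>0 .
$$

The sum over $m$ diverges. Equation (1) is therefore never both finite and nonzero.

### C. The gapless modes

For the two families (5), $\nu=\omega(1\mp v)\mp l\Omega$. This changes sign at $\omega_0=\pm l\Omega/(1\mp v)$, and $\frac12\int d\omega\,[\operatorname{sgn}\omega-\operatorname{sgn}(\omega-\omega_0)]=\omega_0$. The two modes with index $l$ thus contribute a helicity per unit length

$$
\frac{\hbar\,l\,\Omega}{2\pi}\Big(\frac1{1-v}-\frac1{1+v}\Big)=\frac{\hbar\,l\,\gamma^2\Omega v}{\pi}. \tag{11}
$$

Summing with the weights $|f_l|^2$ gives the complete answer for all subluminal motions:

$$
\langle0|\!:\!\hat q(\rho)\!:_\xi\!|0\rangle=\frac{\hbar\,\gamma^2\Omega v}{\pi}\,P(\rho). \tag{12}
$$

This is finite at every interior point and nonzero whenever $\Omega v\ne0$. It depends only on the final motion, as anticipated in Ref. [4]. It is not integrable up to the wall, as is usual for vacuum densities at ideal boundaries [16].

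Equation (12) is not an invariant measure of chirality. The two families move in opposite directions, so the helicity flux is obtained by adding the two terms in (11) instead of subtracting them. The density is then $v$ times the flux, and it vanishes in the frame that translates with the guide. To obtain an invariant imbalance, we now count real photons.

## IV. A detector carried by the waveguide

### A. Worldline and rest-frame field

We return to a general cross-section. Let $\chi(\tau)$, $\sigma(\tau)$ and $\psi(\tau)$ be arbitrary smooth functions, and consider a worldline inside the guide with

$$
\dot t=\cosh\sigma\cosh\chi,\qquad \dot z=\cosh\sigma\sinh\chi,\qquad \dot\zeta=i\,e^{i\psi}\sinh\sigma . \tag{13}
$$

The body axes of the detector are obtained from the laboratory axes in three steps. We rotate by $\psi$ about $z$, boost by $\chi$ along $z$, and boost by $\sigma$ along the second rotated axis. The longitudinal velocity and acceleration are

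$$
v=\tanh\chi,\qquad a=\gamma^3\frac{dv}{dt}=\frac{\dot\chi}{\cosh\sigma}.
$$

A detector attached to a circular guide at radius $r$ has $\zeta=re^{i\psi}$ and $\sinh\sigma=r\dot\psi$. Its axes are then the co-moving frame of Ref. [4].

A boost with velocity $\mathbf V$ fixes the component of $\mathbf H$ along $\mathbf V$ and sends the rest to $(\mathbf H_\perp-i\mathbf V\times\mathbf H)/\sqrt{1-V^2}$. The rotation and the first boost therefore multiply $\mathbf e_\pm$ by $e^{\pm i\psi}e^{\mp\chi}$. The second boost turns $(1,\pm i,0)$ into $(\cosh\sigma,\pm i,i\sinh\sigma)$.

Let $\mathbf U_\mu(\tau)$ denote the body components of the mode $\mathbf h_\mu e^{i(kz-\omega t)}$ on the worldline. Put $u_\pm=t\mp z$, so that $\dot u_\pm=e^{\mp\chi}\cosh\sigma$. For the gapless modes,

$$
\begin{aligned}
\mathbf U_{+,l}&=\dot u_+e^{-i\omega u_+}\,e^{i\psi}f_l(\zeta)\,\mathbf n_+,\qquad
\mathbf U_{-,l}=\dot u_-e^{-i\omega u_-}\,e^{-i\psi}\overline{f_l(\zeta)}\,\mathbf n_-,\\
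\mathbf n_\pm&=\tfrac1{\sqrt2}\,(1,\ \pm i\operatorname{sech}\sigma,\ i\tanh\sigma).
\end{aligned} \tag{14}
$$

From here on, a primed quantity is evaluated at $\tau'$, and $s=\tau-\tau'$. The overlap

$$
p=\mathbf n_\pm\cdot\overline{\mathbf n'_\pm}=\tfrac12\big(1+\operatorname{sech}\sigma\operatorname{sech}\sigma'+\tanh\sigma\tanh\sigma'\big)
$$

is the same for both families. It is real and symmetric, and it equals $1$ at $s=0$.

### B. Coupling and photon numbers

The detector is an isotropic electric dipole $\mathbf d$ with zero mean. Its interaction Hamiltonian in proper time is $-\lambda(\tau)\,\mathbf d\cdot\mathbf E_{\rm rest}$, where the switching function $\lambda$ is real, smooth and compactly supported. In the ground state,

$$
\langle d_i(\tau)d_j(\tau')\rangle=\delta_{ij}\,\frac\hbar\pi\int_0^\infty d\varepsilon\,\operatorname{Im}\alpha(\varepsilon)\,e^{-i\varepsilon s}. \tag{15}
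$$

Here $\alpha$ is the polarizability, which we assume polynomially bounded. The detector has no handedness of its own. The *Ohmic* case $\operatorname{Im}\alpha=\eta\varepsilon$ is the low-frequency law of a small conducting particle [10].

We insert $\hat{\mathbf E}=(\hat{\mathbf H}+\hat{\mathbf H}^\dagger)/2$ and Eq. (7) into first-order perturbation theory. The mean numbers of emitted photons are

$$
N_{R,L}=\frac1{2\pi}\int_0^\infty d\varepsilon\,\operatorname{Im}\alpha(\varepsilon)\,n_{R,L}(\varepsilon), \tag{16}
$$

where

$$
n_R=\sum_{\omega_\mu>0}\omega_\mu\Big|\int d\tau\,\lambda\, e^{-i\varepsilon\tau}\,\mathbf U_\mu\Big|^2,\qquad
n_L=\sum_{\omega_\mu<0}|\omega_\mu|\Big|\int d\tau\,\lambda\, e^{-i\varepsilon\tau}\,\overline{\mathbf U}_\mu\Big|^2 . \tag{17}
$$

Until Sec. V C we keep only the gapless modes. Since $\dot u_\pm>0$, their amplitudes have no stationary phase and decay faster than any power of $\varepsilon+|\omega|$. Thus $N_R$ and $N_L$ are separately finite.

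### C. Reduction to the worldline

Define

$$
G(\tau,\tau')=\lambda\lambda'\,p\;e^{i(\psi-\psi')}K(\zeta,\zeta'),\qquad 
w_\pm=\frac{\dot u_\pm\dot u'_\pm}{(u_\pm-u'_\pm-i0)^2}. \tag{18}
$$

The function $G$ is smooth and compactly supported, and $G(\tau',\tau)=\overline{G(\tau,\tau')}$. Summing (14) over $l$ produces $G$ for the $+$ family and $\overline G$ for the $-$ family. The conjugation in $n_L$ interchanges the two. Using $\int_0^\infty\omega e^{-i\omega x}d\omega=-(x-i0)^{-2}$, we obtain

$$
\begin{aligned}
n_R&=-\frac1{2\pi}\iint d\tau\,d\tau'\,e^{-i\varepsilon s}\big(w_+G+w_-\overline G\big),\\
n_L&=-\frac1{2\pi}\iint d\tau\,d\tau'\,e^{-i\varepsilon s}\big(w_+\overline G+w_-G\big).
\end{aligned} \tag{19}
$$

## V. Net helicity of the emitted photons

### A. Arbitrary cross-section and history

The difference of the two expressions (19) contains the product $(w_+-w_-)(G-\overline G)$. By Lemma B.1, the singularities of $w_\pm$ cancel. The function $S=w_+-w_-$ is smooth, real and symmetric, and

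$$
S(\tau,\tau)=\tfrac16\big(\{u_+,\tau\}-\{u_-,\tau\}\big),
$$

where $\{u,\tau\}$ is the Schwarzian derivative. In terms of $y=\ln\dot u$ it reads $\ddot y-\frac12\dot y^2$. Substituting $y_\pm=\ln\cosh\sigma\mp\chi$ gives

$$
S(\tau,\tau)=-\tfrac13\big(\ddot\chi-\dot\chi\,\dot\sigma\tanh\sigma\big)=-\tfrac13\,\dot a\cosh\sigma . \tag{20}
$$

Since $\operatorname{Im}G$ is antisymmetric, only the odd part of $e^{-i\varepsilon s}$ survives the integration. Therefore

$$
N_R-N_L=-\frac1{2\pi^2}\int_0^\infty d\varepsilon\,\operatorname{Im}\alpha(\varepsilon)\iint d\tau\,d\tau'\,\sin(\varepsilon s)\;S\,\operatorname{Im}G . \tag{21}
$$

Equation (21) also holds for a thermal detector with the same $\alpha$. In that case (15) has weight $(1+\bar n)\operatorname{Im}\alpha$ at frequency $\varepsilon$ and weight $\bar n\operatorname{Im}\alpha$ at $-\varepsilon$, where $\bar n$ is the Bose factor. Because $n_R-n_L$ is odd in $\varepsilon$, the terms in $\bar n$ cancel.

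For an Ohmic detector, (21) becomes local. At fixed midpoint $(\tau+\tau')/2$, the function $B(s)=S\operatorname{Im}G$ is odd, smooth and compactly supported. Fourier inversion gives

$$
\int_0^\infty d\varepsilon\,\varepsilon\int ds\,\sin(\varepsilon s)B(s)=\pi\,\partial_sB(0).
$$

The factor $\lambda\lambda'p$ is real, so $\partial_s\operatorname{Im}G|_{s=0}=\lambda^2\mathcal A$, where

$$
\mathcal A=K(\zeta,\zeta)\,\dot\psi+\operatorname{Im}\big[\dot\zeta\,\partial_\zeta K(\zeta,\zeta')\big]_{\zeta'=\zeta}. \tag{22}
$$

Combining this with (20), we arrive at

$$
\boxed{\;N_R-N_L=\frac{\eta}{6\pi}\int d\tau\;\lambda^2\,\mathcal A\,\cosh\sigma\;\dot a\;} \tag{23}
$$

This holds for every cross-section and every worldline (13). If $\lambda=1$ wherever $\dot a\neq0$, the switching drops out. The ratio $\mathcal A/K$ is the rate at which the detector turns relative to parallel transport in the metric $K(\zeta,\zeta)|d\zeta|^2$. For a simply connected cross-section, this is the hyperbolic metric.

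### B. Helical acceleration of the circular guide

Now let the detector be attached to the circular guide at radius $r<R$. Then

$$
e^{i(\psi-\psi')}K(\zeta,\zeta')=\sum_l|f_l(r)|^2e^{il(\psi-\psi')}, \tag{24}
$$

so $\mathcal A=P(r)\dot\psi$. The laboratory angular velocity is $\Omega=d\psi/dt$, and $\Omega_*=\gamma\Omega=\dot\psi/\cosh\sigma$. It follows that $\tanh\sigma=r\Omega_*$ and

$$
\mathcal A\cosh\sigma=P(r)\,\frac{\Omega_*}{1-r^2\Omega_*^2}.
$$

Suppose the linear acceleration lasts for a finite time, during which $\lambda=1$. Integrating (23) by parts gives

$$
N_R-N_L=-\frac{\eta\,P(r)}{6\pi}\int a\;d\!\left(\frac{\Omega_*}{1-r^2\Omega_*^2}\right), \tag{25}
$$

which is Eq. (2). It has three immediate consequences.

First, there is no velocity threshold. If $a\ge0$ and $\dot\Omega_*\ge0$, and both are positive at some instant, then $N_L>N_R$. Reversing either motion reverses the sign. If $a=a_0$ throughout a spin-up from rest to $\Omega_*$, a detector on the axis gives

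$$
N_R-N_L=-\frac{\eta\,a_0\,\Omega_*}{6\pi^2R^2}. \tag{26}
$$

Second, the imbalance is invariant under boosts along the guide, since $a$ and $\Omega_*$ are. Unlike (12), it cannot be removed by a change of frame.

Third, the imbalance is geometric. It depends on the curve traced in the $(a,\Omega_*)$ plane, but not on the rate at which the curve is traversed, as in parametric charge pumping [17]. It is not fixed by the final motion: spinning up first and accelerating afterwards gives zero. A cycle that returns the guide to rest yields a helicity proportional to the enclosed area.

The mechanism can be read from (14) and (17). In steady rotation with $\dot\psi>0$, the detector emits gapless photons of positive angular momentum. This is Zel'dovich emission [9]. Those moving forward are right-handed, those moving backward are left-handed, and the two rates are equal. A changing acceleration favors one direction through the Schwarzian term (20), and so favors one helicity.

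### C. Inclusion of all modes and of general detectors

To control the gapped modes, we stretch a fixed history over a duration $T$:

$$
\chi=\chi_1(\tau/T),\qquad \Omega_*=\Omega_1(\tau/T),\qquad \lambda=\lambda_1(\tau/T),\qquad R\max|\Omega_1|<1 . \tag{27}
$$

The profiles are smooth, $\chi_1$ and $\Omega_1$ are constant at early and late times, and $\lambda_1=1$ wherever $\chi_1$ varies. The last condition in (27) says that the wall is always subluminal. The final velocities do not depend on $T$, and the right side of (25) is exactly proportional to $1/T$.

Proposition B.1 shows that a ground-state detector emits $O(T^{-M})$ gapped photons for every $M$. Thus Eq. (25) gives the *total* helicity emitted by an Ohmic detector, up to an error smaller than any power of $1/T$.

The effect does not rely on the Ohmic law. Suppose that

$$
\operatorname{Im}\alpha(\varepsilon)=\int_{\mathbb R}g(s)\sin(\varepsilon s)\,ds,\qquad g\text{ odd},\qquad \int(1+|s|)^3|g(s)|\,ds<\infty . \tag{28}
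$$

This covers Debye and damped Lorentz polarizabilities, whose response functions decay exponentially. Propositions B.1 and B.2 then give, for the sum over all modes,

$$
N_R-N_L=\frac1{6\pi}\int\cosh\sigma\sum_{l\ge1}|f_l(r)|^2\operatorname{Im}\alpha(l\dot\psi)\;da+O(T^{-3}). \tag{29}
$$

Both $\sigma$ and $\dot\psi$ are functions of $\Omega_*$, so the leading term is again a line integral in the $(a,\Omega_*)$ plane. On the axis it reduces to $(6\pi^2R^2)^{-1}\int\operatorname{Im}\alpha(\Omega_*)\,da$.

## VI. Conclusions

We have shown that helical acceleration in a duality-preserving waveguide produces a net photon helicity at subluminal speeds. The gapped modes counted in Ref. [4] cannot account for it, since their count is either zero or infinite. The gapless modes give the closed form (12) for the observable considered there. They also answer the question about local detectors: Eqs. (23), (25) and (29) give a finite, invariant imbalance of real photons.

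The imbalance needs no explicit breaking of duality. Add to the detector an independent magnetic dipole with the same polarizability. The coupling is then invariant under joint rotations of the fields and the dipoles, and all photon numbers simply double. In that case the detector retains the opposite duality charge, so the closed system obeys the conservation law. The anomaly that controls the effect is the two-dimensional conformal anomaly of the gapless modes, through the Schwarzian derivative in (20).

Our photon numbers are of leading order in the polarizability, and the wall is ideal. The gapped contribution has been controlled only for slow acceleration of the circular guide. The value (26) is very small for mechanical motion, and we make no claim about its observability. It would be natural to study next a wall whose corrugations rotate with it, so that the boundary condition itself depends on time.

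## Appendix A: Completeness of the modes and a bound on Bessel zeros

**Proposition A.1.** For each $k\ne0$, the fields (4) and (5) form an orthonormal basis of

$$
\mathcal H_k=\{\mathbf h\in L^2(D)^3:\ \nabla\cdot\mathbf h_\perp+ikh_z=0\}.
$$

They are eigenfunctions of the curl, which is essentially self-adjoint on the fields in $\mathcal H_k$ with square-integrable curl and $h_z\in W_0^{1,2}(D)$.

**Proof.** At fixed $k$,

$$
(\operatorname{curl}\mathbf h)_z=\partial_xh_y-\partial_yh_x,\qquad 
(\operatorname{curl}\mathbf h)_\perp=\hat{\mathbf z}\times(ik\,\mathbf h_\perp-\nabla h_z).
$$

Substitution verifies the eigenvalue equation and the divergence constraint for (4).

For $\mathbf h=f\mathbf e_++\tilde f\mathbf e_-$, the planar divergence is $\sqrt2(\bar\partial f+\partial\tilde f)$ and the planar curl is $i\sqrt2(\bar\partial f-\partial\tilde f)$. Both vanish exactly when $f$ is holomorphic and $\tilde f$ is antiholomorphic. Together with $\hat{\mathbf z}\times\mathbf e_\pm=\mp i\mathbf e_\pm$, this verifies (5).

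Integration by parts shows that the fields $\nabla\varphi/\kappa$ and $\hat{\mathbf z}\times\nabla\varphi/\kappa$ are orthonormal, and that they are orthogonal to (5). For a given $\varphi$, the numerators in (4) with frequencies $\omega$ and $\tilde\omega$ have inner product $\kappa^2(\kappa^2+k^2+\omega\tilde\omega)$. This proves orthonormality.

Suppose $\mathbf h\in\mathcal H_k$ is orthogonal to all the fields (4). The constraint gives $\langle\nabla\varphi,\mathbf h_\perp\rangle=ik\langle\varphi,h_z\rangle$. Orthogonality then reads

$$
\omega^2\langle\varphi,h_z\rangle=\omega\,\langle\hat{\mathbf z}\times\nabla\varphi,\mathbf h_\perp\rangle
$$

for both signs of $\omega$, so both inner products vanish. The $\varphi$ span a dense subspace of $W_0^{1,2}(D)$. Hence $h_z=0$, and $\mathbf h_\perp$ has zero planar divergence and curl. It therefore lies in the closed span of (5).

Finally, the boundary term in Green's formula for the curl vanishes when the $z$ components of both fields vanish on $\partial D$. A symmetric operator with an orthonormal basis of eigenfunctions is essentially self-adjoint. ∎

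**Lemma A.1.** For all integers $m$ and all $n\ge1$, $j_{mn}>|m|+1$.

**Proof.** It suffices to take $m\ge0$ and $x=j_{m1}$. The recurrence relations give $J_{m+1}(x)=-J_m'(x)>0$ and $J'_{m+1}(x)=-(m+1)J_{m+1}(x)/x<0$. Since $J'_{m+1}$ is positive near the origin, $x$ exceeds its first positive zero. That zero is at least $m+1$ (Ref. [15], Eq. 10.21.3). ∎

## Appendix B: Estimates along the worldline

**Lemma B.1.** If $u$ is smooth and $\dot u>0$, then

$$
\frac{\dot u\,\dot u'}{(u-u'-i0)^2}=\frac1{(s-i0)^2}+S_u(\tau,\tau'),
$$

where $S_u$ is smooth, real and symmetric, and $S_u(\tau,\tau)=\frac16\{u,\tau\}$.

**Proof.** The quotient $F=(u-u')/s$ is smooth, positive and symmetric. The left side therefore equals $\dot u\dot u'F^{-2}(s-i0)^{-2}$. Taylor expansion about the midpoint gives $\dot u\dot u'F^{-2}=1+s^2S_u$ with $S_u$ smooth, and

$$
S_u|_{s=0}=\frac{\dddot u}{6\dot u}-\frac{\ddot u^2}{4\dot u^2}=\frac16\{u,\tau\}.
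$$

The claim follows from $s^2(s-i0)^{-2}=1$. ∎

**Proposition B.1.** Under (27), the contributions of the gapped modes to $N_R$ and $N_L$ are $O(T^{-M})$ for every $M$.

**Proof.** By axial symmetry,

$$
\mathbf U_\mu=\Lambda(\tau/T)\,\mathbf h_\mu(r)\,e^{i(kz+m\psi-\omega t)},
$$

where the smooth matrix $\Lambda$ implements the two boosts and does not depend on the mode. Both amplitudes in (17) have a phase $-\Phi$ with

$$
\dot\Phi=\varepsilon+\cosh\sigma\,\big(\bar\omega-\operatorname{sgn}(\omega)\,m\Omega_*\big),\qquad 
\bar\omega=|\omega|\cosh\chi-\operatorname{sgn}(\omega)\,k\sinh\chi .
$$

We have $\bar\omega\ge\kappa>|m|/R$ and $\bar\omega\ge e^{-|\chi|}|\omega|$. With $\beta=R\max|\Omega_1|<1$, it follows that

$$
\dot\Phi\ge\varepsilon+(1-\beta)\,e^{-\max|\chi_1|}\,|\omega| .
$$

Since $|k|$ and $|m|/R$ are at most $|\omega|$, the $j$th derivative of $\dot\Phi$ is bounded by $C_jT^{-j}|\omega|$ for $j\ge1$. After $N$ integrations by parts, each amplitude is at most

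$$
C_N\,T^{1-N}(\varepsilon+|\omega|)^{-N}\,|\mathbf h_\mu(r)| .
$$

Elliptic regularity and Sobolev embedding bound $|\mathbf h_\mu(r)|$ by a fixed power of $\kappa$. The number of Dirichlet eigenvalues below $\kappa^2$ is $O(\kappa^2)$, and $|\omega|\ge j_{01}/R$. For large $N$, the sums and integrals in (16) and (17) therefore converge and are $O(T^{2-2N})$. ∎

**Proposition B.2.** Under (27) and (28), the gapless contribution to $N_R-N_L$ is given by (29).

**Proof.** By Fourier inversion and (24), Eq. (21) becomes

$$
N_R-N_L=-\frac1{2\pi}\sum_l|f_l(r)|^2\iint d\tau\,d\tau'\,g(s)\,\lambda\lambda'pS\,\sin l(\psi-\psi').
$$

Under (27), $\lambda\lambda'pS=T^{-2}b(\tau/T,\tau'/T)$, where $b$ is a fixed smooth, symmetric and compactly supported function. Expanding about the midpoint $\bar\tau$ gives, uniformly,

$$
b=b(\bar\tau/T,\bar\tau/T)+O(s^2/T^2),\qquad \psi-\psi'=s\,\dot\psi(\bar\tau)+O(|s|^3/T^2).
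$$

The midpoint ranges over an interval of length $O(T)$. By (28) and the convergence of $\sum_l l|f_l(r)|^2$, the two remainders contribute $O(T^{-3})$. In the leading term, the integral over $s$ gives $\operatorname{Im}\alpha(l\dot\psi)$. Inserting (20) yields (29). ∎
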